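\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite,hyperref}
\begin{document}
\title{Solar Neutrino Limits on Torsion Screening of Neutrino Masses in Teleparallel Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A scalar field coupled to the torsion scalar through $\frac12\epsilon T\phi^2$ is screened inside a star, and so are neutrino masses proportional to $\phi^2$. A recent fit to solar neutrino data found $\epsilon\simeq7.6\times10^{12}$, preferred over $\epsilon=0$ by almost $3\sigma$. We propagate neutrinos with their local masses through a centrally concentrated Sun. We derive inequalities for the observables that cover the adiabatic, non-adiabatic and sudden regimes, for either mass ordering. With the terrestrial parameters measured by JUNO, the Borexino, Super-Kamiokande and SNO results give $-2\times10^{9}<\epsilon<10^{10}$ at 95\% C.L. The upper limit is lowered by a factor of more than 700, and the previously preferred region is excluded at more than $11\sigma$.
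\end{abstract}

\section{Introduction}\label{sec1}
The flavor conversion of solar neutrinos is set by the ratio of the matter potential to the mass splitting inside the Sun \cite{MSW}. Reactor experiments measure the same splitting on Earth \cite{JUNO}. Comparing the two tests whether neutrino masses depend on their environment, as they do in mass-varying neutrino models \cite{MaVaN}. This test has been applied to masses controlled by the neutrino density or by the density of ordinary matter \cite{SolarMaVaN}.

Mohseni Sadjadi and Yazdani Ahmadabadi \cite{SY} proposed a geometric source of mass variation. Their scalar field couples to the torsion scalar with strength $\epsilon$, as in teleparallel dark energy \cite{Geng}, and gives neutrinos masses $m_i\propto\phi^2$. They solved for the field in a uniform sphere and fitted solar data, obtaining
\begin{equation}\label{old}
7.40\times10^{12}<\epsilon<7.74\times10^{12}\qquad(2\sigma),
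\end{equation}
with a $2.98\sigma$ preference over standard oscillations. To our knowledge this is the only neutrino constraint on this coupling. Other recent studies concern direct couplings of neutrinos to torsion or non-metricity \cite{Other}.

The survival probability used in \cite{SY} contains the splitting at the detector. The screening acts along the trajectory, however, and for the couplings (\ref{old}) it lowers the splitting in the Sun by many orders of magnitude. Once this is included, no single oscillation formula applies. As $\epsilon$ grows, the resonance moves toward the surface, the atmospheric splitting can become resonant, and adiabaticity is lost. An upper limit on $\epsilon$ must exclude all of these regimes.

We do this with inequalities that remain valid when the evolution is not adiabatic. Our main result is
\begin{equation}\label{main}
-2\times10^{9}<\epsilon<1\times10^{10}\qquad(95\%\ \text{C.L.}).
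\end{equation}
Two known tools enter the derivation: the quantum speed limit of Mandelstam and Tamm \cite{MT} and Berry's iterated adiabatic frames \cite{Berry}. All numbers follow from published inputs by elementary evaluation.

Section \ref{sec2} bounds the scalar field in a star with a general mass distribution. Section \ref{sec3} derives the inequalities for flavor conversion, and Section \ref{sec4} compares them with data. Section \ref{sec5} explains the difference from (\ref{old}), and Section \ref{sec6} concludes.

We set $\hbar=c=1$ and measure lengths in units of $R_\odot=3.526\times10^{15}\,\text{eV}^{-1}$.

\section{Scalar Field in a Realistic Sun}\label{sec2}
The gravitational and scalar Lagrangian of \cite{SY} is $\frac12M_p^2T+\frac12\partial_\mu\phi\,\partial^\mu\phi+\frac12\epsilon T\phi^2$, and the neutrino masses are $m_i=\kappa_i\phi^2$. We keep the setting of that work. The scalar is a static test field around an isolated Sun, and its neutrino source is neglected, so that $\Box\phi=\epsilon T\phi$.

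For the metric $ds^2=a^2dt^2-b^2dr^2-r^2d\Omega^2$ and the tetrad of \cite{SY,Tamanini},
\begin{equation}
T=\frac{2}{r^2}\Big(1-\frac1b\Big)\Big(1-\frac1b-\frac{2r}{ab}\frac{da}{dr}\Big).
\end{equation}
Let $x=r/R_\odot$, and let $M(x)$ be the fraction of the solar mass inside $x$. In a weak field both $1-1/b$ and $r\,d\ln a/dr$ equal $GM_\odot M/r$. Hence $T=-2(GM_\odot M)^2/r^4$, up to relative corrections of order $10^{-5}$. The field equation becomes
\begin{equation}\label{field}
(x^2\phi')'=\lambda^2\frac{M^2}{x^2}\,\phi,\qquad
\lambda^2\equiv2\epsilon\Big(\frac{GM_\odot}{R_\odot}\Big)^2=9.01\times10^{-12}\,\epsilon ,
\end{equation}
with $\phi'(0)=0$. Every mass-squared splitting is its terrestrial value multiplied by
\begin{equation}
s(x)=\big[\phi(x)/\phi(x_\oplus)\big]^4,\qquad x_\oplus=215 .
\end{equation}
The normalization of $\phi$ drops out of $s$.

\subsection{Bounds on the Field Profile}
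Take $\epsilon>0$, and assume that the mean density $M/x^3$ does not increase outward. The function $v=x^2\phi'/(\lambda\phi)$ satisfies
\begin{equation}\label{ric}
x^2v'=\lambda(M^2-v^2),\qquad v(0)=0,\qquad L_\Delta\equiv\frac{s'}{s}=\frac{4\lambda v}{x^2}.
\end{equation}
We apply the comparison principle for first-order equations. Zero is a subsolution and $M$ is a supersolution, so $0\le v\le M$. The right side of (\ref{ric}) is then non-negative, and $v$ increases with both $x$ and $\lambda$. For $x\le x_\oplus$, therefore, $s$ increases with $x$, decreases with $\lambda$, and obeys
\begin{equation}\label{low}
s(x)\ge e^{-4\lambda/x},\qquad L_\Delta\le4\lambda/x^2 .
\end{equation}

For $t>1$ we have $M(tx)\le t^3M(x)$, which makes $t^{-5}v(tx)$ a subsolution. Thus $v(tx)\le t^5v(x)$ and $0\le xv'\le5v$. It follows that
\begin{equation}\label{slope}
-2L_\Delta/x\le L_\Delta'\le3L_\Delta/x .
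\end{equation}

Suppose next that $M\ge M_j$ for $x\ge x_j$ and that $v(x_j)\ge M_j\tanh a_j$. Solving (\ref{ric}) with constant $M_j$ gives, for $x\ge x_j$,
\begin{equation}\label{step}
v(x)\ge M_j\tanh a(x),\qquad \frac{\phi(x)}{\phi(x_j)}\ge\frac{\cosh a(x)}{\cosh a_j},\qquad a(x)=a_j+\lambda M_j\Big(\frac1{x_j}-\frac1x\Big).
\end{equation}

Finally, integrating (\ref{field}) twice gives, for either sign of $\epsilon$,
\begin{equation}\label{int}
\phi(x_\oplus)-\phi(x)=\lambda^2\int_0^{x_\oplus}K(x,t)\,\phi(t)\,dt,\qquad
K=\frac{M^2(t)}{t^2}\Big[\frac1{\max(x,t)}-\frac1{x_\oplus}\Big].
\end{equation}
We write $I_<(x)$ and $I_>(x)$ for the integrals of $K$ over $t<x$ and $t>x$.

\subsection{Solar Input}\label{solar}
We use the mass distribution of the standard solar model \cite{TC}:
\begin{center}\footnotesize
\begin{tabular}{c|cccccccccccc}
$x$&0.061&0.09&0.12&0.166&0.202&0.246&0.317&0.37&0.453&0.611&0.7304&0.862\\\hline
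$M$&0.02&0.057&0.115&0.235&0.341&0.47&0.647&0.748&0.854&0.951&0.981&0.996
\end{tabular}
\end{center}
It has $M/x^2\le8.7$. Dropping $v^2$ in (\ref{ric}) then gives
\begin{equation}\label{coreL}
L_\Delta\le101\lambda^2x,
\end{equation}
and so $\phi(0)\ge e^{-0.51\lambda^2}\phi(0.2)$. Quadrature on the tabulated nodes gives $I_<(0.2)\simeq0.88$, $I_>(0.2)\simeq5.27$ and $I_>(0.3)\simeq3.8$. Rounding these down and using the monotonicity of $\phi$ in (\ref{int}), we obtain
\begin{equation}\label{up}
s(0.2)\le\big[1+\lambda^2\big(5.2+0.85\,e^{-0.51\lambda^2}\big)\big]^{-4},\qquad s(0.3)\le(1+3.7\lambda^2)^{-4}.
\end{equation}

The matter potential is $V=\sqrt2G_Fn_e=269.1\,n_e$, with $n_e$ in $N_A/\text{cm}^3$. We adopt a smooth decreasing profile with the following properties, where $L_V=-V'/V$ is continuous for $x<1$.
\begin{itemize}
\item For $0.2\le x\le0.62$, $n_e$ is within 10\% of the standard fit $245\,e^{-10.54x}$ \cite{BP}.
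\item For $0.72\le x\le1$ it follows the adiabatic convective envelope, $n_e=0.61\,(1/x-1)^{3/2}$, so that $L_V=3/[2x(1-x)]$. It vanishes for $x>1$.
\item For $x\le0.3$ we have $L_V\le12$, $L_V/x\le200$ and $|L_V'|\le200$.
\item For $0.3\le x\le0.72$ we have $7\le L_V\le12$ and $-L_V^2\le L_V'\le L_V^2/4$.
\end{itemize}
The last two conditions allow the exponential to flatten at the center and to join the envelope smoothly.

The $^7$Be and $^8$B sources are taken to lie within $x\le0.2$. Their mean potentials are $6.16\times10^{-12}$ eV and $6.81\times10^{-12}$ eV, with relative variances $0.029$ and $0.010$ \cite{HLS}. A trajectory has impact parameter $d\le0.2$. We denote its length by $l$, derivatives with respect to $l$ by a dot, and put $\mu=\dot x=\pm\sqrt{1-d^2/x^2}$.

\section{Screening Effects on Neutrino Oscillations}\label{sec3}
Up to a multiple of the identity, the three-flavor Hamiltonian is
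\begin{equation}\label{H}
\mathcal H=V\,\Pi_e+\Delta\,(\Pi_2+\Pi_3/\alpha),\qquad \Delta=\frac{\Delta m^2_{21}}{2E}\,s(x)=\frac{1.322\times10^5}{E/\text{MeV}}\,s(x).
\end{equation}
Here $\Pi_f$ projects on $\nu_f$ and $\alpha=\Delta m_{21}^2/\Delta m_{31}^2$. We use the JUNO values $\Delta m^2_{21}=(7.50\pm0.12)\times10^{-5}\,\text{eV}^2$ and $\sin^2\theta_{12}=0.309\pm0.009$ \cite{JUNO}. We take $\sin^2\theta_{13}=0.022$ and $0.029\le|\alpha|\le0.032$, with either sign of $\alpha$.

Write $C=\cos2\theta_{12}=0.382$ and $S=\sin2\theta_{12}=0.924$, and define
\[
\nu_{e'}=\cos\theta_{12}\,\nu_1+\sin\theta_{12}\,\nu_2,\qquad \nu_a=-\sin\theta_{12}\,\nu_1+\cos\theta_{12}\,\nu_2 .
\]
With a choice of phases, $\nu_e=\cos\theta_{13}\,\nu_{e'}+\sin\theta_{13}\,\nu_3$.

The oscillation phases average out before the Earth is reached. This holds amply for $\epsilon<10^{20}$, the range we consider. If $p_i$ is the probability of leaving the Sun as $\nu_i$, the daytime survival probability is
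\begin{equation}\label{P}
P_{ee}=0.676\,p_1+0.302\,p_2+0.022\,p_3\le0.302+0.374\,p_1 .
\end{equation}
At night it increases by $Df_{\rm reg}$, where
\begin{equation}
D=p_2-p_1 .
\end{equation}
The regeneration factor $f_{\rm reg}$ \cite{HLS} depends only on terrestrial quantities. Regeneration of $\nu_3$ is more than a hundred times smaller and is neglected.

\subsection{Frozen Oscillations under Strong Screening}
For a fixed unit vector $f$, the angle $\arccos|\langle f|\psi\rangle|$ changes at a rate no larger than the standard deviation of $\mathcal H$ in the state $f$ \cite{MT}. We use this twice, with the full Hamiltonian (\ref{H}).

\paragraph{Survival probability.}
Take $f=\nu_e$. The matter term does not contribute to the standard deviation, which is at most $\Delta(0.46+0.147/|\alpha|)\le5.6\Delta$. The path inside the Sun has length at most $1.2$. The neutrino therefore leaves within an angle $6.8\,\Delta(1)$ of $\nu_e$.

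Now $P_{ee}$ is the expectation value of $\sum_i|U_{ei}|^2\Pi_i$, whose spectrum has width $0.654$. Its value in the state $\nu_e$ is $\sum_i|U_{ei}|^4=0.5485$. Hence
\begin{equation}\label{sudden}
|P_{ee}-0.5485|\le4.5\,\Delta(1).
\end{equation}

\paragraph{Day--night effect.}
The bound (\ref{sudden}) is useful only when even the atmospheric splitting is frozen. A bound on $D$ avoids this restriction, because $\nu_a$ is annihilated by both $\Pi_e$ and $\Pi_3$.

For $f=\nu_a$ the standard deviation is exactly $S\Delta/2$, and the amplitude $\psi_a$ vanishes at production. When the neutrino passes a radius $x_1$ on its way out,
\[
|\psi_a|\le\sin\chi,\qquad \chi=\frac S2\int_{x<x_1}\Delta\,dl ,
\]
provided $\chi\le\pi/2$. Put $Z=\Pi_2-\Pi_1$. Maximizing over $\psi_{e'}$ gives
\[
\langle Z\rangle=C\big(|\psi_a|^2-|\psi_{e'}|^2\big)+2S\,\text{Re}\,(\psi_a^*\psi_{e'})\le|\psi_a|^2/C .
\]
Beyond $x_1$, only the matter term changes $\langle Z\rangle$. The rate is at most $V\|[\Pi_e,Z]\|$, and this norm equals $(\cos^2\theta_{13}-C^2\cos^4\theta_{13})^{1/2}=0.916$. Therefore
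\begin{equation}\label{DN}
D\le\frac{\sin^2\chi}{C}+0.916\int_{x>x_1}V\,dl .
\end{equation}
This holds for any density profile, whatever happens at the $1$--$3$ resonance.

\subsection{MSW Effect with Screened Masses}
For weaker screening we bound $p_1$, which suffices by (\ref{P}). To do so we follow $\nu_1$ backward into the Sun.

The level that ends as $\nu_1$ takes no part in the $1$--$3$ crossing. Write its eigenvector as $\xi+\eta\,\nu_3$, with $\xi$ a unit vector in the $1$--$2$ plane, and let its eigenvalue be $E_1\in[0,\Delta]$. Eliminating $\eta$ shows that $\xi$ is an eigenvector of $\Delta\Pi_2+V_{\rm eff}\Pi_{e'}$, where
\[
\frac1{V_{\rm eff}}=\frac1{V_*}+\frac{\tan^2\theta_{13}}{\Delta/\alpha-E_1},\qquad
\eta=-\frac{\tan\theta_{13}\,V_{\rm eff}\,\xi_{e'}}{\Delta/\alpha-E_1},\qquad V_*\equiv V\cos^2\theta_{13}.
\]
For $\xi=\cos t\,\nu_1-\sin t\,\nu_2$, the eigenvalue equation gives $V_{\rm eff}\xi_{e'}=\Delta\sin t\cos t/\sin(t+\theta_{12})\le0.52\Delta$. At every density, then, $|\eta|<0.003$ and $|\Delta/V_{\rm eff}-\Delta/V_*|<10^{-3}$. We drop these corrections and use the usual two-flavor reduction with potential $V_*$ \cite{KP}.

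Put $A=V_*/\Delta=e^y$ and $L=L_V+L_\Delta$, so that $y'=-L$. The level spacing and the electron content of the lower level are
\begin{equation}
\omega=\Delta\sqrt{1-2CA+A^2},\qquad q(A)=\cos^2\theta_m=\frac12\Big[1-\frac{A-C}{\sqrt{(A-C)^2+S^2}}\Big].
\end{equation}
The departure from adiabaticity is measured by
\begin{equation}\label{k}
k=-\frac{2\dot\theta_m}{\omega}=\mu Lg,\qquad g=\frac{SV_*\Delta}{\omega^3}\le\frac1{V_*}\min\Big(0.71,\ 1.18\frac{\Delta}{V_*}\Big).
\end{equation}
The first bound on $g$ is its maximum over $\Delta$, and the second follows from $\omega\ge SV_*$. At $y=0$ one has $g=0.673/V_*$.

\paragraph{Bound on the $\nu_1$ fraction.}
In the basis of matter eigenstates, the Bloch vector precesses about an axis tilted from the eigenstate axis by $\beta=\arctan k$ \cite{Berry}. Precession preserves the angle between the vector and this tilted axis. That angle therefore changes at a rate at most $|\dot\beta|$.

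Outside the Sun $\beta=0$. A state that ends as $\nu_1$ was thus, at production, within a Bloch angle
\[
\delta=|\beta_0|+\int|\dot\beta|\,dl
\]
of the lower eigenstate, where $\beta_0$ is the tilt at production. By the triangle inequality on the sphere,
\[
p_1\le\sin^2\min\big(\pi/2,\ \arcsin\sqrt q+\delta/2\big).
\]
The right side is concave and non-decreasing in $q$. If $\delta$ is bounded on all trajectories, averaging over the source gives
\begin{equation}\label{p1}
\langle p_1\rangle\le\sin^2\frac{\Theta+\delta}2,\qquad \sin^2\frac\Theta2=\langle q\rangle ,
\end{equation}
for $\Theta+\delta\le\pi$. We have not assumed that $k$ is small. We now split the integral in $\delta$ at $x=0.3$, into $\delta_{\rm in}$ and $\delta_{\rm out}$.

\paragraph{Inner region.}
Since $g\propto(V_*\Delta)^{-1/2}(\cosh y-C)^{-3/2}$,
\begin{equation}\label{g}
\frac{g'}g=\frac{L_V-L_\Delta}2+\frac32F(y)L,\qquad F(y)=\frac{\sinh y}{\cosh y-C},\qquad |F|\le\frac1S .
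\end{equation}
With $\dot\mu=(1-\mu^2)/x$, this gives $|\dot k|\le g\,[\max(|L'|,L/x)+2.13L^2]$.

We have $V_*\ge7000$ for $x\le0.2$ and $V_*\ge2450$ for $x\le0.3$. Setting $h^2=0.04-d^2$, the whole inner path, including any inward leg, satisfies
\[
\int\frac{dl}{V_*}\le\frac{2h}{7000}+\frac{\sqrt{0.05+h^2}-h}{2450}<10^{-4}.
\]
Equations (\ref{slope}), (\ref{coreL}) and (\ref{k}) then yield
\begin{equation}\label{din}
\delta_{\rm in}\le10^{-4}\big[200+303\lambda^2+2.13\,(12+30.3\lambda^2)^2\big]\min\Big(0.71,\ \frac{1.18\,\Delta(0.3)}{2450}\Big).
\end{equation}

\paragraph{Outer region.}
Here $k>0$, $k\to0$ at the surface, and $0\le\mu'/\mu\le0.8/x$. From (\ref{g}),
\begin{equation}\label{B}
\frac{k'}k=L\Big[B+\frac32F(y)\Big],\qquad B=\frac12+\frac1L\Big(\frac{L'}L+\frac{\mu'}\mu-L_\Delta\Big).
\end{equation}
We claim that $-1/2\le B\le7/6$. By (\ref{slope}),
\begin{align*}
L^2(B+\tfrac12)&\ge[L_V^2+L_V']+L_\Delta[L_V-2/x],\\
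L^2(\tfrac76-B)&\ge[\tfrac23L_V^2-L_V'-0.8L_V/x]+L_\Delta[\tfrac73L_V-3.8/x].
\end{align*}
For $x\le0.72$ all four brackets are non-negative by the conditions of Section \ref{solar}. In the envelope the same is true, because there $L_V>7$, $L_V'>0$ and $\frac23L_V^2-L_V'=2L_V/x$. This proves the claim.

Let $x_r$ be the radius where $y=0$, or $x_r=0.3$ if $y(0.3)\le0$, and put $k_r=k(x_r)$. The function $F$ is odd. It exceeds $1/3$ for $y>0.212$ and exceeds $7/9$ for $y>0.584$. So $k$ rises up to $x_r$ and falls afterward, except possibly in a narrow zone around $x_r$.

By (\ref{B}), the total decrease of $\ln k$ before $x_r$ and its total increase after $x_r$ are at most
\[
\int_0^\infty\big(\tfrac12-\tfrac32F\big)_+dy<0.0525
\qquad\text{and}\qquad
\int_0^\infty\big(\tfrac76-\tfrac32F\big)_+dy<0.307 ,
\]
respectively. These integrals are elementary, since $F\,dy=d\ln(\cosh y-C)$. Each reversal counts twice in the total variation. We may use either $|d\beta|\le|dk|$ or $|d\beta|\le\frac12|d\ln k|$. As $2(e^{0.0525}+e^{0.307}-1)<2.83$, we find
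\begin{equation}\label{dout}
\delta_{\rm out}\le\min\big(2.83\,k_r,\ 2\arctan k_r+0.36\big).
\end{equation}
If $B\le1/2$ wherever $-0.584\le y\le0$, the second integral is replaced by the first, and
\begin{equation}\label{dout2}
\delta_{\rm out}\le2\arctan k_r+0.105 .
\end{equation}

It remains to bound $k_r$. Choose a radius $x_t$ at which the lower bound (\ref{low}) already makes $\Delta\ge V_*$, so that $x_r\le x_t$. The function $(L_V+4\lambda/x^2)/V_*$ does not decrease outward, because $L_V'\ge-L_V^2$ and $L_V\ge2/x$. When $y(x_r)=0$, therefore,
\begin{equation}\label{kr}
k_r\le0.673\,\frac{L_V+4\lambda/x^2}{V_*}\bigg|_{x=x_t}.
\end{equation}
Otherwise $k_r\le0.71\,(12+4\lambda/0.09)/2450$, which is below the value used in each case that follows.

\section{Bounds on the Torsion--Scalar Coupling}\label{sec4}
We use three measurements.
\begin{itemize}
\item Borexino finds $P_{ee}=0.53\pm0.05$ for the $0.862$ MeV $^7$Be line \cite{Borexino}. The error includes the uncertainty of the high-metallicity solar model flux.
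\item SNO finds a daytime value $P_{ee}=0.317\pm0.016\pm0.009$ at $10$ MeV \cite{SNO}. It is normalized by the neutral-current measurement of the total $^8$B flux.
\item Super-Kamiokande fits a day--night asymmetry of $-(2.7\pm0.9)\%$ at the reactor value of $\Delta m^2_{21}$, where standard oscillations predict $-1.7\%$ \cite{SK}.
\end{itemize}
With the total flux fixed, the night-minus-day rate is proportional to $D$. As in \cite{SY}, we represent the Super-Kamiokande sample by $E=10$ MeV. Standard oscillations then have $\langle A\rangle=1.776$ and $D=0.81$, so the third measurement means
\begin{equation}\label{Dobs}
D=1.29\pm0.43 .
\end{equation}

Each value of $\epsilon$ is tested against one measurement, chosen according to $\epsilon$ alone. We treat the errors as Gaussian and reject a one-sided deviation above $1.645\sigma$. The surviving couplings form a confidence set with at least 95\% coverage.

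\subsection{Couplings from $10^{10}$ to $3.5\times10^{11}$}
We cover the interval $0.30\le\lambda\le1.77$ with the $^7$Be line, for which $\Delta=1.534\times10^5\,s$. Table \ref{t1} divides it into five parts. In each part we evaluate (\ref{up}) at the smallest $\lambda$ and the remaining estimates at the largest. Each row therefore holds throughout its range.

In the source, $A\ge V_*/\Delta(0.2)$. This lower bound has mean $0.1385/s(0.2)$ and relative variance $0.029$. Since $q$ decreases and $|q''|\le0.503$, Taylor's theorem gives
\[
\langle q\rangle\le q(\bar A)+0.252\times0.029\,\bar A^2\qquad\text{for }0<\bar A\le0.1385/s(0.2).
\]
The first two rows use $\bar A=0.781$ and $\bar A=2.03$. The others use the pointwise bound $A\ge7000/\Delta(0.2)$. In every row, (\ref{k}) gives $|\beta_0|<0.003$.

\begin{table}[ht]\centering
\caption{Upper bounds on the angles in (\ref{p1}) for $^7$Be neutrinos.}\label{t1}
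\begin{tabular}{|c|c|c|c|c|c|c|}\hline
range of $\lambda$&$\Theta$&$\delta_{\rm in}$&$x_t$&$k_r$&$\delta_{\rm out}$&$\Theta+\delta$\\\hline
$0.30$--$0.40$&1.175&0.061&0.36&0.013&0.037&1.28\\
$0.40$--$0.90$&0.625&0.234&0.55&0.092&0.261&1.13\\
$0.90$--$1.20$&0.028&0.210&0.72&0.289&0.818&1.06\\
$1.20$--$1.60$&0.004&0.084&0.752&0.429&1.171&1.27\\
$1.60$--$1.77$&0.004&0.016&0.796&0.660&1.272&1.30\\\hline
\end{tabular}
\end{table}

The first four rows use (\ref{dout}). The last row has two cases. If $x_r<0.72$, then $k_r\le0.365$ and (\ref{dout}) gives $\delta_{\rm out}<1.07$. If $x_r\ge0.72$ we use (\ref{dout2}), whose hypothesis we now check.

At $x=0.83$, Eq.~(\ref{low}) gives $\Delta>2V_*$. The zone $-0.584\le y\le0$ therefore lies within $0.72\le x\le0.83$. In that interval $L'/L\le4.7$ and $\mu'/\mu\le0.12$. Equation (\ref{step}) with $(x_j,M_j,a_j)=(0.37,0.748,0)$ gives $v\ge0.68$, and so $L_\Delta\ge6.3$. By (\ref{B}), $B<1/2$ as required.

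In all five rows $\Theta+\delta\le1.30$. Equations (\ref{P}) and (\ref{p1}) give
\begin{equation}
P_{ee}(^7\text{Be})\le0.302+0.374\sin^2(0.65)<0.44 .
\end{equation}
This is at least $1.8\sigma$ below the Borexino value, and the whole interval is rejected.

\subsection{Couplings above $3.5\times10^{11}$}
For $\lambda\ge1.77$ we use (\ref{DN}) with $x_1=0.91$. Because $s$ decreases with $\lambda$, it is enough to take $\lambda=1.77$. Table \ref{t2} applies (\ref{step}) from node to node, starting with $v(0.246)\ge0$. Its last row follows from (\ref{ric}), with $v$ replaced on each interval by its lower bound at the inner end.

\begin{table}[ht]\centering
\caption{Bounds on the scalar profile at $\lambda=1.77$.}\label{t2}
\begin{tabular}{|c|cccccccc|}\hline
$x_j$&0.246&0.37&0.453&0.611&0.7304&0.80&0.862&0.91\\\hline
$M_j$&0.47&0.74&0.85&0.95&0.98&0.98&0.996&0.996\\
$v(x_j)\ge$&0&0.38&0.62&0.80&0.885&0.915&0.93&0.94\\
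$s(x_j)/s(0.91)\le$&&&0.0032&0.039&0.178&0.374&0.669&1\\\hline
\end{tabular}
\end{table}

One further step of (\ref{step}) gives $\phi(x_\oplus)/\phi(0.91)\ge6.69$. Thus $s(0.91)\le5.0\times10^{-4}$, and $\Delta(0.91)\le6.61$ at $10$ MeV.

Between nodes the upper bound on $s$ is convex in $x$, so the trapezoidal rule overestimates its integral. We multiply each interval by its largest value of $1/\mu$. The path inside $x=0.453$ has length at most $0.653$. Working inward from $x_1$,
\[
\int_{x<0.91}\Delta\,dl\le6.61\,(0.0412+0.0334+0.0200+0.0138+0.0038+0.0021)<0.76 .
\]
This gives $\chi<0.352$. The envelope profile gives $\int_{x>0.91}V\,dl<0.182$. Hence
\begin{equation}
D\le0.312+0.167<0.48 ,
\end{equation}
which is more than $1.8\sigma$ below (\ref{Dobs}). Every $\lambda\ge1.77$ is rejected.

For $\epsilon\ge2\times10^{12}$, that is $\lambda>4.2$, the rejection is much stronger. Since $v\ge0.94$ outside the Sun, $s(1)\le e^{-3.74\lambda}$ and $\Delta(1)\le0.002$ at $10$ MeV. Equation (\ref{sudden}) gives
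\begin{equation}\label{eleven}
P_{ee}(10\ \text{MeV})\ge0.539 .
\end{equation}
The SNO errors and the uncertainty from $\theta_{12}$ combine to less than $0.020$. The discrepancy exceeds $11\sigma$.

\subsection{Negative Couplings}
Now $\lambda^2<0$ in (\ref{field}). If the regular solution has a zero, Sturm's oscillation theorem gives the operator $-\nabla^2-\epsilon T$ a negative eigenvalue. The static configuration is then unstable, and we discard it.

Otherwise $\phi$ can be taken positive, and it decreases outward. For $\epsilon\le-2\times10^9$ and $x\le0.2$, Eq.~(\ref{int}) gives
\[
s(x)\ge(1+6.05\,|\lambda^2|)^4>1.51 .
\]
The splittings now exceed their standard values. The field varies on the scale of the solar radius, so the ordinary adiabatic approximation applies.

At $10$ MeV we have $\langle A\rangle\le1.177$, and the Taylor estimate with variance $0.010$ gives $\langle q\rangle\ge0.170$. The $\nu_3$ fraction is at most $0.024$. Therefore
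\begin{equation}
P_{ee}(10\ \text{MeV})\ge0.976\,(0.302+0.374\times0.170)>0.356 .
\end{equation}
This is about $2\sigma$ above the SNO value, including the error on $\theta_{12}$. These couplings are rejected, which completes the derivation of (\ref{main}).

\subsection{Sensitivity to the Inputs}
Rejection by Borexino requires only $\Theta+\delta<1.348$. The margin left by Table \ref{t1} corresponds to an angle $0.024$ between states, eight times the $\nu_3$ admixture dropped in the two-flavor reduction.

The envelope normalization matters little. Lowering it from $0.61$ to $0.57$ raises the last total of Table \ref{t1} to less than $1.34$, with $x_t=0.793$. Raising it to $0.65$ gives $D<0.50$. Both changes preserve the result.

If the day--night sample is represented by $9$ MeV, the bound becomes $D<0.55$ and the measurement becomes $D=1.24\pm0.41$. The rejection still holds.

\section{Results and Discussion}\label{sec5}
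Table \ref{t3} collects the exclusions. The significances are lower bounds, since they come from inequalities.

\begin{table}[ht]\centering
\caption{Excluded couplings, for either mass ordering.}\label{t3}
\begin{tabular}{|c|c|c|c|}\hline
$\epsilon$&prediction&measurement&deviation\\\hline
below $-2\times10^9$&$P_{ee}(10\,\text{MeV})>0.356$&$0.317\pm0.018$&$\gtrsim2\sigma$\\
$10^{10}$ to $3.5\times10^{11}$&$P_{ee}(^7\text{Be})<0.44$&$0.53\pm0.05$&$\ge1.8\sigma$\\
$3.5\times10^{11}$ to $2\times10^{12}$&$D<0.48$&$1.29\pm0.43$&$>1.8\sigma$\\
above $2\times10^{12}$&$P_{ee}(10\,\text{MeV})\ge0.539$&$0.317\pm0.018$&$>11\sigma$\\\hline
\end{tabular}
\end{table}

The interval (\ref{old}) falls in the last row, and the origin of the disagreement can be identified. The evolution equation (17) of \cite{SY} contains the local masses, as does our (\ref{H}). Their Eq.~(24), however, evaluates the field at the detector. The probability in their Eqs.~(26)--(28) then depends on $\epsilon$ only through the terrestrial $\Delta m^2_{21}$, and it coincides with the standard MSW expression. It cannot distinguish $\epsilon\ne0$ from $\epsilon=0$.

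The exclusion of (\ref{old}) does not depend on our solar model. The best fit of \cite{SY} has a central splitting of $1.3\times10^{-22}\,\text{eV}^2$, and their field grows by at most a factor of about ten up to the surface. The splitting inside their Sun is thus at most of order $10^{-18}\,\text{eV}^2$. By (\ref{sudden}), neutrinos leave it as $\nu_e$ and undergo no MSW conversion.

The upper limit in (\ref{main}) is within a factor of two of the best that the $^7$Be measurement can give. Dropping $v^2$ in (\ref{ric}) yields $\ln(1/s)\le4\lambda^2\int_0^\infty M^2x^{-3}dx$, and the integral is about $6.5$. For $0\le\epsilon\le5\times10^9$ this gives $s\ge0.30$. The adiabatic survival probability is then at least $0.46$, which our test accepts.

Our analysis is not a global fit. Near $\epsilon=3.5\times10^{11}$, where the two inequalities meet, we have established only about $1.8\sigma$. The day--night test there also benefits from a measured asymmetry that is about $1\sigma$ larger than the standard prediction. We have not considered a scalar potential, backreaction or cosmological evolution of the field.

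\section{Conclusion}\label{sec6}
Torsion screening changes neutrino masses along the whole path through the Sun, and solar data are sensitive to it at much smaller couplings than previously found. We bounded the scalar profile for a realistic mass distribution and derived inequalities for the survival probability and the day--night effect. They exclude the reported signal at $\epsilon\simeq7.6\times10^{12}$ by more than $11\sigma$ and leave only $-2\times10^9<\epsilon<10^{10}$ at 95\% C.L. A more accurate $^7$Be flux, or a measurement of the low-energy upturn of the $^8$B spectrum, would narrow this interval.

\end{document}
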